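\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathfrak B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dist}{dist}

\title[Whiskered tori in lattices]{Invariant whiskered tori in coupled map lattices: a short proof of the a posteriori theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the \emph{a posteriori} KAM theorem of Fontich, de la Llave and Sire for whiskered tori of symplectic maps on infinite lattices.

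Hyperbolicity and twist are used to show that one bounded operator, obtained by bordering the linearized invariance equation, has a right inverse. This property is open and involves no small divisors. Hence the Newton method runs without updating any splitting, frame or non-degeneracy condition. For families of maps, the parameter is found before the iteration starts, from a finite dimensional equation, and no vanishing lemma is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to give a simple proof of the main result of \cite{FLS15}. That result concerns a symplectic map $F$ which describes finite dimensional systems sitting on the nodes of $\Z^N$, with a coupling that decays with the distance. One looks for a torus $K$, localized around finitely many nodes, which solves
\begin{equation}\label{inv}
F\circ K=K\circ T_\omega,\qquad T_\omega(\theta)=\theta+\omega,
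\end{equation}
for a given Diophantine $\omega\in\R^l$. The theorem has an \emph{a posteriori} format. If an approximate solution $K_0$ is hyperbolic in all but $2l$ directions, satisfies a twist condition and has a small enough error, then a true solution lies nearby. The estimates do not depend on where the excited nodes are. This is what allows \cite{FLS15} to assemble almost periodic breathers in models such as the Klein--Gordon lattice.

The persistence of whiskered tori goes back to \cite{Gra74,Zeh76}. The proof in \cite{FLS15} extends the parameterization method of \cite{LGJV05,FLS09}. At every step of a Newton method, it constructs an invariant splitting by graph transforms, builds a symplectic frame and compares it with the center bundle, brings the center equation to triangular form, adjusts a parameter, and estimates again all the non-degeneracy constants. A vanishing lemma removes the parameter at the end. The later proofs of related theorems that we know, for PDEs \cite{LS19}, conformally symplectic maps \cite{CCL20} and quasi-periodic Hamiltonians \cite{FHM24}, also carry the bundles and the frame along the iteration. The fixed point method of \cite{AS23} avoids Newton's method, but treats finitely differentiable Lagrangian tori in finite dimensions.

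Two observations remove most of this work.

The first concerns the linearized operator $Lu=(DF\circ K)u-u\circ T_\omega$. The tangent vectors $V=DK$ form an approximate kernel of $L$, and their symplectic duals $V^*$ give an approximate cokernel. We border $L$ with them, adding $2l$ unknown scalar functions and $l$ scalar equations. The bordered system can be solved with no loss of domain, by a Neumann series, for \emph{all} $K$ in a $C^1$ neighborhood of $K_0$ (Lemma~\ref{lem:border}). Only the splitting and the twist given at $K_0$ enter. A Newton step then consists of the bordered system placed between two difference equations with constant coefficients, and the induction has to follow nothing but $K$ and its error. The invariant splitting is constructed once, for the final torus.

The second concerns families $F_\lambda$. The flux of a symplectic map through a torus does not change when the torus is deformed, and it vanishes on an invariant torus. So the right value of $\lambda$ can be computed on $K_0$, before iterating. For an exact map it is the initial value.

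Several ingredients are borrowed. The function spaces are those of \cite{JL00,FLM11,FLS15}. The geometric estimates of Lemma~\ref{lem:geom} are the usual ones of \cite{LGJV05,FLS09}, the small divisor estimate is R\"ussmann's, and the use of approximate inverses is due to Zehnder \cite{Zeh76}. Bordering an operator is the classical device known as a Grushin problem \cite{SZ07}. A different way to separate the tangential and normal equations, by a symplectic change of variables, is in \cite{BB15}. The flux is also classical; the action vector that we use is the Calabi vector of \cite{HM21}. Our contribution is the way these are combined.

We prove both the theorem on translated tori and the theorem on invariant tori, \cite[Theorems 3.5 and 3.6]{FLS15}, with the same smallness conditions and the same loss of domain. (Numbers refer to the arXiv version.) Three details of the printed statements cannot be taken literally. Appendix~\ref{app} shows why, and we prove them in the form in which they appear in the proofs of \cite{FLS15}. We do not revisit the results of that paper on uniqueness, flows and almost periodic solutions.

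\section{Setup and preliminaries}

\subsection{Phase space and decay functions}

Let $M=\T^m\times\R^{2d-m}$, with $m\ge0$, and $\M=\ell^\infty(\Z^N,M)$. We use the same letters for the complex extensions. A \emph{decay function} is a map $\Gamma:\Z^N\to(0,\infty)$ with
\[
\sum_j\Gamma(j)\le1,\qquad \sum_j\Gamma(i-j)\Gamma(j-k)\le\Gamma(i-k).
\]
The matrices with $\|A\|_\Gamma=\sup_{i,j}|A_{ij}|/\Gamma(i-j)<\infty$ form a Banach algebra $\cL_\Gamma$. Given centers $c_1,\dots,c_R\in\Z^N$, the space of \emph{localized vectors} is
\[
X=\Big\{v\in(\C^{2d})^{\Z^N}:\ \|v\|=\sup_i\frac{|v_i|}{\max_k\Gamma(i-c_k)}<\infty\Big\}.
\]
Bounding the maximum over $k$ by the sum, we get
\begin{equation}\label{basic}
|v|_\infty\le\|v\|,\qquad \sum_i|v_i|\le R\|v\|,\qquad \|Av\|\le R\|A\|_\Gamma\|v\|.
\end{equation}
In particular $u^\top v=\sum_iu_i^\top v_i$ is a bounded bilinear form on $X$. The centers enter our estimates only through \eqref{basic}, so their positions play no role.

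Let $D_\rho=\{\theta\in\C^l/\Z^l:\max_j|\mathrm{Im}\,\theta_j|<\rho\}$. For a space $Y$ of vectors or operators, $\A_\rho(Y)$ is the real Banach space of bounded holomorphic maps $D_\rho\to Y$ which are real on $\T^l$, with the supremum norm $\|\cdot\|_\rho$. For $Y=X$ and $Y=\cL_\Gamma$ these are the norms $\|\cdot\|_{\rho,\underline c,\Gamma}$ and $\|\cdot\|_{\rho,\Gamma}$ of \cite{FLS15}. We write
\[
g_\pm(\theta)=g(\theta\pm\omega),\qquad \avg g=\int_{\T^l}g(\theta)\,d\theta .
\]

\subsection{Symplectic geometry and flux}

Let $\Omega=d\alpha$ be an analytic exact symplectic form on $M$, not necessarily the standard one, and write $\Omega_x(u,v)=u^\top J(x)v$. For $z\in\M$ put $J(z)=\mathrm{diag}(J(z_i))$. A map $F$ with $DF(z)\in\cL_\Gamma$ is \emph{symplectic} when
\begin{equation}\label{symp}
DF(z)^\top J(F(z))\,DF(z)=J(z).
\end{equation}

Let $K:\T^l\to\M$ be smooth, with the columns of $DK$ bounded in $X$. Its \emph{action} $I(K)\in\R^l$ and the \emph{flux} of $F$ through it are
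\[
I(K)_k=\avg\sum_i\alpha(\partial_kK_i),\qquad \Phi(F,K)=I(F\circ K)-I(K).
\]
The sums converge by \eqref{basic}, and $I(K_+)=I(K)$. Consider a smooth path $K^t$ of such tori. At each site,
\[
\partial_t\big(\alpha(\partial_kK^t_i)\big)-\partial_k\big(\alpha(\partial_tK^t_i)\big)=\Omega(\partial_tK^t_i,\partial_kK^t_i).
\]
Averaging and summing over $i$,
\begin{equation}\label{var}
\frac{d}{dt}I(K^t)=-\avg\big[(DK^t)^\top J(K^t)\,\partial_tK^t\big].
\end{equation}
By \eqref{symp}, the right-hand side is the same for $K^t$ and for $F\circ K^t$. Therefore \emph{$\Phi(F,K^t)$ does not depend on $t$}.

The map $F$ is \emph{exact} when, for the formal sum $\alpha_\infty$ of the copies of $\alpha$, one has $F^*\alpha_\infty-\alpha_\infty=\sum_jdw_j(z_j)$ with smooth functions $w_j$ on $M$. The pull-back of each term by $K$ has zero average, so $\Phi(F,K)=0$. We use no other consequence of exactness.

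\subsection{Diophantine frequencies}

Throughout, $\nu\ge l$ and $\omega\in D(\kappa,\nu)$, that is,
\[
d_k:=\dist(k\cdot\omega,\Z)\ge\kappa^{-1}|k|^{-\nu}\qquad\text{for } k\in\Z^l\setminus\{0\},
\]
where $|k|=|k_1|+\dots+|k_l|$. This forces $\kappa\ge1$. We recall R\"ussmann's estimate \cite{Rus75,Rus76}, together with its proof.

\begin{lemma}\label{lem:russ}
Let $g\in\A_\rho(\C)$ have zero average and let $0<\beta<\rho$. The equation $v-v_+=g$ has a unique continuous solution with zero average, and
$\|v\|_{\rho-\beta}\le C(l,\nu)\,\kappa\beta^{-\nu}\|g\|_\rho$.
\end{lemma}

\begin{proof}
The Fourier coefficients must be $\hat v_k=\hat g_k/(1-e^{2\pi ik\cdot\omega})$. By the Cauchy--Schwarz inequality,
\[
\|v\|_{\rho-\beta}^2\le\sum_k|\hat g_k|^2e^{4\pi|k|\rho}\cdot\sum_{k\ne0}d_k^{-2}e^{-4\pi|k|\beta}.
\]
Parseval's identity on the tori $\mathrm{Im}\,\theta_j=\pm\rho'$, with $\rho'\uparrow\rho$, bounds the first sum by $2^l\|g\|^2_\rho$. The points $k\cdot\omega$ with $|k|\le n$ are $\kappa^{-1}(2n)^{-\nu}$-separated modulo $1$, so $\sum_{0<|k|\le n}d_k^{-2}\le4\kappa^2(2n)^{2\nu}$. Cutting the second sum into the shells $j-1<\beta|k|\le j$, we bound it by $C\kappa^2\beta^{-2\nu}$.
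\end{proof}

For $\beta\le1$ we have $1\le\beta^{-1}\le\kappa\beta^{-\nu}$. So the factor $\kappa\beta^{-\nu}$ also bounds the loss in a Cauchy estimate.

\section{Formulation of the results}

By the \emph{data} we mean $l,\nu,R$, the numbers $n_0,\mu_1,\mu_2,\mu_3$ below, and bounds for the quantities which are assumed bounded in this section. The letter $C$ denotes constants that depend only on the data, in a locally uniform way. They do not depend on $\kappa$, $\rho_0$, $r$, the size of the errors, or the positions of the centers.

\begin{defi}\label{def:adm}
Let $K_0:D_{\rho_0}\to\M$ be holomorphic and real on $\T^l$, with the columns of $V_0=DK_0$ bounded in $X$. Let
\[
B_r=\{K_0(\theta)+v:\ \theta\in D_{\rho_0},\ |v|_\infty<r\},
\]
and assume that $J$ is holomorphic, with $J$, $J^{-1}$, $DJ$ bounded, at the coordinates of the points of $B_r$. A real analytic symplectic map $F$ is \emph{admissible} if:
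\begin{itemize}
\item $F$ is holomorphic on $B_r$, and $DF(z)$ and $D^2F(z)v$ are bounded in $\cL_\Gamma$ for $z\in B_r$, $|v|_\infty\le1$;
\item $F\circ K_0=(K_0)_++E_0$ for some $E_0\in\A_{\rho_0}(X)$.
\end{itemize}
We write $A_0=DF\circ K_0$.
\end{defi}

Hyperbolicity can be measured in either of the algebras $\B=\cL_\Gamma$ or $\B=\cL(X)$. We fix one of them; the proofs are the same. For an invertible $A\in\A_\rho(\B)$ and $n\ge0$ put
\[
A^{(n)}(\theta)=A(\theta+(n-1)\omega)\cdots A(\theta),\qquad A^{(-n)}(\theta)=A^{(n)}(\theta-n\omega)^{-1}.
\]

\begin{defi}\label{def:hyp}
The torus $K_0$ is \emph{$\eta$-hyperbolic} if $A_0^{-1}$ is bounded in $\B$ and there are complementary projections $\Pi^s,\Pi^c,\Pi^u$, bounded in $\A_{\rho_0}(\B)$, such that:
\begin{itemize}
\item $\Pi^c(\theta)$ has rank $2l$, and $\|\Pi^j_+A_0\Pi^k\|_{\rho_0}\le\eta$ for $j\ne k$;
\item there are $n_0\ge1$ and $0<\mu_1,\mu_2<1<\mu_3$, with $\mu_1\mu_3<1$ and $\mu_2\mu_3<1$, such that at every $\theta\in D_{\rho_0}$ and for $v\in\B$
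\begin{equation}\label{rates}
\begin{aligned}
\|A_0^{(n_0)}v\|&\le\mu_1^{n_0}\|v\|&&\text{if }v=\Pi^sv,\\
\|A_0^{(-n_0)}v\|&\le\mu_2^{n_0}\|v\|&&\text{if }v=\Pi^uv,\\
\|A_0^{(\pm n_0)}v\|&\le\mu_3^{n_0}\|v\|&&\text{if }v=\Pi^cv.
\end{aligned}
\end{equation}
\end{itemize}
A $0$-hyperbolic torus is called \emph{whiskered}. For $\B=\cL(X)$, it is equivalent to ask \eqref{rates} for vectors $v\in X$.
\end{defi}

\begin{remark}\label{rem:rates}
The inequalities \eqref{rates} involve finitely many factors. If $A_0$ and the projections are changed by a small amount $\zeta$, they still hold with $\mu_j+C\zeta$ in place of $\mu_j$.

If they hold for a cocycle $A$ which preserves the splitting, they can be iterated. This gives, for all $n\ge0$,
\begin{equation}\label{asymp}
\|A^{(n)}\Pi^s\|\le C\mu_1^n,\qquad\|A^{(-n)}\Pi^u\|\le C\mu_2^n,\qquad\|A^{(\pm n)}\Pi^c\|\le C\mu_3^n .
\end{equation}
These rates characterize the bundles, as required in \cite[Definition 3.1]{FLS15}. For instance, if $\|A^{(n)}v\|=O(\mu_1^n)$, then pulling back gives $\|\Pi^cv\|=O((\mu_1\mu_3)^n)$ and $\|\Pi^uv\|=O((\mu_1\mu_2)^n)$, so $v=\Pi^sv$. The other two cases are alike.
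\end{remark}

\begin{defi}\label{def:nd}
An $\eta$-hyperbolic torus $K_0$ is \emph{non-degenerate} if $\cN=(V_0^\top V_0)^{-1}$ exists and is bounded on $D_{\rho_0}$, and, setting
\[
P=V_0\cN,\qquad W=\Pi^cJ(K_0)^{-1}P,\qquad S=P_+^\top(A_0W-W_+),
\]
the $l\times l$ matrix $\avg S$ has a bounded inverse (\emph{twist condition}).
\end{defi}

The first result is the theorem on translated tori. Its part (d) is \cite[Theorem 3.6]{FLS15}.

\begin{thm}\label{thm:family}
Let $F_\lambda$, for $\lambda\in\R^l$ with $|\lambda-\lambda_0|\le1$, be a $C^2$ family of admissible maps. Assume that $\partial_\lambda F_\lambda\circ K_0$ and $\partial^2_\lambda F_\lambda\circ K_0$ are bounded in $X$, and that $\partial_\lambda DF_\lambda$ is bounded in $\cL_\Gamma$ on $B_r$. Assume that $K_0$ is $\eta$-hyperbolic and non-degenerate for $F_{\lambda_0}$, with error $E_0$, and that the average of
\[
Q=\big(V_0^\top J(K_0)\big)_+\,(\partial_\lambda F_\lambda)|_{\lambda_0}\circ K_0
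\]
has a bounded inverse. Put $\ep=\max(\|E_0\|_{\rho_0},\eta)$.

There is a constant $C$ such that, if $0<\delta<\min(1,\rho_0/12)$ and
\begin{equation}\label{small}
C\kappa^4\delta^{-4\nu}\ep<1,\qquad C\kappa^2\delta^{-2\nu}\ep<r,
\end{equation}
then there are $\lambda_\infty$ and $K_\infty$ with the following properties, where $\rho_\infty=\rho_0-6\delta$.
\begin{enumerate}
\item[(a)] $K_\infty-K_0\in\A_{\rho_0-5\delta}(X)$, $\ F_{\lambda_\infty}\circ K_\infty=K_\infty\circ T_\omega$, and
\[
\|K_\infty-K_0\|_{\rho_\infty}\le C\kappa^2\delta^{-2\nu}\ep,\qquad|\lambda_\infty-\lambda_0|\le C\ep .
\]
\item[(b)] $K_\infty$ is whiskered on $D_{\rho_\infty}$. Its projections, in $\A_{\rho_\infty}(\B)$, and its rates differ from the initial ones by at most $C\kappa^2\delta^{-2\nu}\ep$.
\item[(c)] $K_\infty$ is non-degenerate and its matrix $\avg Q$ is invertible. On $D_{\rho_\infty}$, its matrices $\cN,S,Q$ differ from the initial ones by at most $C\kappa^2\delta^{-2\nu-1}\ep$.
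\item[(d)] If $F_{\lambda_0}$ is exact, then $\lambda_\infty=\lambda_0$.
\end{enumerate}
\end{thm}

We will deduce it from the following theorem on invariant tori, in which there is no family.

\begin{thm}\label{thm:main}
Let $F$ be admissible, and let $K_0$ be $\eta$-hyperbolic and non-degenerate. Assume that $\Phi(F,K_0)=0$, which holds when $F$ is exact. Let $\ep$ and $\delta$ be as above. There is a constant $C$ such that, under \eqref{small}, equation \eqref{inv} has a solution $K_\infty$ which satisfies {\rm(a)--(c)}, with the references to $\lambda$ and $Q$ omitted.
\end{thm}

\begin{remark}
We do not assume $F(0)=0$, nor anything on the cohomology of $M$ or the homotopy class of $K_0$. Part (d) holds for every family, and not only for the families constructed in \cite[Appendix C]{FLS15}.
\end{remark}

\section{The Newton step}\label{sec:newton}

In this section and the next, we assume the hypotheses of Theorem~\ref{thm:main} and put $\tau_0=\kappa\delta^{-\nu}$. The objects $\Pi^j$, $P$, $W$, $S$ are always those of $K_0$. We write $\Pi^h=\Pi^s+\Pi^u$.

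\subsection{Estimates for one step}

Let $\rho\le\rho_0$ and $K=K_0+v$, with $v\in\A_\rho(X)$ and $\|v\|_\rho<r$. Then $F\circ K=K_++E$, where
\[
E=E_0+\int_0^1DF(K_0+tv)\,v\,dt-v_+\in\A_\rho(X).
\]
We use the notation
\[
e=\|E\|_\rho,\quad V=DK,\quad V^*=V^\top J(K),\quad A=DF\circ K,\quad Lu=Au-u_+ .
\]
Thus $V(\theta):\C^l\to X$ and $V^*(\theta):X\to\C^l$. We say that $K$ is \emph{$\sigma$-close on $D_\rho$} when
\[
\|v\|_\rho+\|Dv\|_\rho\le\sigma,\qquad\|v\|_\rho+e<r .
\]
The second condition keeps the segment from $K_+$ to $F\circ K$ inside $B_r$.

\begin{lemma}\label{lem:step}
There is $\sigma\in(0,1)$, depending only on the data, with the following property. Assume that
\begin{equation}\label{standing}
\tau_0^2\ep\le\sigma,\qquad\ep<r,\qquad\rho\le\rho_0-2\delta,\qquad K\text{ is $\sigma$-close on }D_\rho .
\end{equation}
Let $0<\beta<\min(1,\rho/2)$ and $\tau=\kappa\beta^{-\nu}$. Then there is $\Delta\in\A_{\rho-2\beta}(X)$ with
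\[
\|\Delta\|_{\rho-2\beta}\le C\tau^2e,\qquad\|L\Delta+E\|_{\rho-2\beta}\le C\tau^3e^2 .
\]
\end{lemma}

The proof is given in Section~\ref{sec:solve}, after three lemmas.

\subsection{Geometric identities}

\begin{lemma}\label{lem:geom}
Let $K$ be $1$-close on $D_\rho$, with $\rho\le\rho_0$, and let $\beta,\tau$ be as above. Then
\begin{gather}
\|AV-V_+\|_{\rho-\beta}\le C\tau e,\qquad\|V^*_+A-V^*\|_{\rho-\beta}\le C\tau e,\label{kernel}\\
\|V^*V\|_{\rho-2\beta}\le C\tau^2e,\qquad|\avg(V_+^*E)|\le C\tau e^2 .\label{iso}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $F\circ K=K_++E$ gives $AV-V_+=DE$, and the first bound is a Cauchy estimate. The identity \eqref{symp} holds at $z=K(\theta)$, $\theta\in D_\rho$, by analytic continuation. Multiplying it by $V^\top$,
\[
V^*=(V_++DE)^\top J(K_++E)\,A,
\]
which gives the second bound. Next,
\[
V^*V-(V^*V)_+=(V^*-V_+^*A)V+V_+^*(AV-V_+).
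\]
The entries $\sum_i[\partial_j(\alpha(\partial_kK_i))-\partial_k(\alpha(\partial_jK_i))]$ of $V^*V$ have zero average, so the third bound follows from \eqref{kernel} and Lemma~\ref{lem:russ}. Finally, $\Phi(F,K)=\Phi(F,K_0)=0$, and by \eqref{var} this reads
\[
0=I(K_++E)-I(K_+)=-\int_0^1\avg\big[(V_++t\,DE)^\top J(K_++tE)\,E\big]\,dt .
\]
The bracket differs from $V_+^*E$ by at most $C\tau e^2$.
\end{proof}

\subsection{Equations in the hyperbolic directions}

Rather than correcting the splitting, we correct the cocycle. For $D\in\A_\rho(\B)$ put
\[
[D]=\sum_{j\in\{s,c,u\}}\Pi^j_+D\,\Pi^j,\qquad\bar A=[A_0].
\]
Then $\bar A\Pi^j=\Pi^j_+\bar A$ and $\|\bar A-A_0\|_{\rho_0}\le6\eta$. By Remark~\ref{rem:rates}, for $\eta$ small, $\bar A$ is invertible and satisfies \eqref{asymp} with rates $\mu_j+C\eta$, which still obey the strict inequalities of Definition~\ref{def:hyp}.

\begin{lemma}\label{lem:green}
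For $\eta$ small and $\rho\le\rho_0$, the following operators are invertible, with inverses bounded by $C$:
\begin{enumerate}
\item[(i)] $h\mapsto\bar Ah-h_+$, from $\{h:\Pi^ch=0\}$ to $\{f:\Pi^c_+f=0\}$, in $\A_\rho(X)$;
\item[(ii)] $\varphi\mapsto\varphi_+\bar A-\varphi$, on $\{\varphi:\varphi\Pi^c=0\}$, in $\A_\rho(\cL(X,\C))$;
\item[(iii)] $Y\mapsto\bar AY-Y_+\bar A$, from $\{Y:\Pi^jY\Pi^j=0\text{ for all }j\}$ to $\{D:[D]=0\}$, in $\A_\rho(\B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a sign, a shift and a factor $\bar A$, each operator is $\Id-\cT$, where
\[
\cT h=(\bar Ah)_-,\qquad\cT\varphi=(\varphi\bar A^{-1})_-,\qquad\cT Y=(\bar AY\bar A^{-1})_- .
\]
The operator $\cT$ preserves the blocks $\Pi^jh$, $\varphi\Pi^k$, $\Pi^jY\Pi^k$. For $n\in\Z$, the norm of $\cT^n$ on them is at most, respectively,
\[
C\|\bar A^{(n)}\Pi^j\|_\rho,\qquad C\|\bar A^{(-n)}\Pi^k\|_\rho,\qquad\|\bar A^{(n)}\Pi^j\|_\rho\,\|\bar A^{(-n)}\Pi^k\|_\rho .
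\]
The blocks which occur have, respectively, $j\ne c$, $k\ne c$, $j\ne k$. By \eqref{asymp} and the inequalities between the rates, each of these bounds decays exponentially either as $n\to+\infty$ or as $n\to-\infty$. Accordingly, the inverse of $\Id-\cT$ on the block is $\sum_{n\ge0}\cT^n$ or $-\sum_{n<0}\cT^n$.
\end{proof}

\subsection{The bordered equation}

The next lemma is the center of the proof. Note that its estimate loses no domain.

\begin{lemma}\label{lem:border}
Assume \eqref{standing} with $\sigma$ small enough. Then $\|V^*W-\Id\|_\rho\le1/2$. Moreover, for all $f\in\A_\rho(X)$ and $y\in\A_\rho(\C^l)$ there are $u\in\A_\rho(X)$, $a,b\in\A_\rho(\C^l)$ and $\gamma\in\R^l$, with norms at most $C(\|f\|_\rho+\|y\|_\rho)$, such that
\begin{equation}\label{border}
Lu-V_+a-W_+b=f,\qquad V^*u-\gamma=y,\qquad\avg a=0 .
\end{equation}
\end{lemma}

\begin{proof}
We write $\approx$ for equality on $D_\rho$ up to an error $C\sigma$, with $C$ independent of $\sigma$. If both sides depend linearly on some argument, the error is $C\sigma$ times the norm of that argument.

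\smallskip
\noindent\textbf{Step 1: The center space.}
We have $A\approx A_0\approx\bar A$, $V\approx V_0$ and $V^*\approx V_0^\top J(K_0)$. Hence Lemma~\ref{lem:geom}, applied to $K_0$ on $D_{\rho_0}$ with $\beta=\delta$, gives
\[
\bar AV\approx V_+,\qquad V_+^*\bar A\approx V^*,\qquad V^*V\approx0 .
\]
Multiply the first relation by $\Pi^h_+$ on the left and the second by $\Pi^h$ on the right. Parts (i) and (ii) of Lemma~\ref{lem:green} then give
\[
\Pi^hV\approx0,\qquad V^*\Pi^h\approx0,\qquad\text{and so}\qquad V^*W\approx V^*J(K_0)^{-1}P\approx V_0^\top P=\Id .
\]
This proves the first assertion.

Put $Z=P^\top(\Id-WV^*)$. Fix $\theta$ and let $x=\Pi^cVp+Wq$, with $p,q\in\C^l$. Then $V^*x\approx q$, and therefore $Zx\approx P^\top\Pi^cVp\approx p$. For small $\sigma$ it follows that $|p|+|q|\le C\|x\|$. So $(p,q)\mapsto x$ is injective. Since $\Pi^c(\theta)$ has rank $2l$, this map is onto the range of $\Pi^c(\theta)$. As $x\approx VZx+WV^*x$, we conclude that
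\begin{equation}\label{center}
\Pi^c\approx(VZ+WV^*)\,\Pi^c .
\end{equation}

\smallskip
\noindent\textbf{Step 2: An approximate solution.}
Given $(f,y)$, let $h=\Pi^hh$ solve $\bar Ah-h_+=\Pi^h_+f$, by Lemma~\ref{lem:green}(i). For $\gamma\in\R^l$ put
\[
u=h+W(y+\gamma),\qquad g=Lu-f,\qquad a=Z_+g,\qquad b=V_+^*g .
\]
The function $a$ is affine in $\gamma$, with linear part $Z_+(AW-W_+)$. This matrix is $\approx S$, because
\[
V_+^*(AW-W_+)\approx V^*W-(V^*W)_+\approx0 .
\]
By the twist condition, exactly one $\gamma$ gives $\avg a=0$. With this choice, $\mathcal R(f,y)=(u,a,b,\gamma)$ is a linear map of norm at most $C$.

Since $\Pi^hu=h$, we have $\Pi^h_+g\approx\Pi^h_+(\bar Au-u_+-f)=0$. So \eqref{center} gives $g\approx V_+a+W_+b$. Also $V^*u\approx y+\gamma$, by Step 1.

\smallskip
\noindent\textbf{Step 3: The exact solution.}
Let $\mathcal G(u,a,b,\gamma)=(Lu-V_+a-W_+b,\ V^*u-\gamma)$. Step 2 says that $\|\mathcal G\mathcal R-\Id\|\le C\sigma$ on $\A_\rho(X)\times\A_\rho(\C^l)$. If $C\sigma\le1/2$, then $\mathcal R(\mathcal G\mathcal R)^{-1}(f,y)$ solves \eqref{border} and has the required bound.
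\end{proof}

\subsection{Approximate solution of the linearized equation}\label{sec:solve}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We solve three equations in turn.
\begin{enumerate}
\item By Lemma~\ref{lem:russ}, solve $y-y_+=\avg(V_+^*E)-V_+^*E$. Then $\|y\|_{\rho-\beta}\le C\tau e$.
\item By Lemma~\ref{lem:border} on $D_{\rho-\beta}$, solve \eqref{border} with this $y$ and $f=-E$. Then $u$ and $a$ are bounded by $C\tau e$.
\item Since $\avg a=0$, we can solve $\xi-\xi_+=-a$. Then $\|\xi\|_{\rho-2\beta}\le C\tau^2e$.
\end{enumerate}
Put $\Delta=u+V\xi$. It has the stated size. Since $L(V\xi)=(AV-V_+)\xi-V_+a$, we have
\[
L\Delta+E=(AV-V_+)\,\xi+W_+b .
\]
The first term is at most $C\tau^3e^2$ by \eqref{kernel}. To estimate $b$, we use $V^*u=y+\gamma$ to write
\[
V_+^*Lu=(V_+^*A-V^*)u+y-y_+ .
\]
Now apply $V_+^*$ to the first equation in \eqref{border}. By the choice of $y$, the terms $V_+^*E$ cancel, and we are left with
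\[
(V^*W)_+\,b=(V_+^*A-V^*)u+\avg(V_+^*E)-(V^*V)_+\,a .
\]
By Lemma~\ref{lem:geom}, the three terms on the right are at most $C\tau^2e^2$, $C\tau e^2$ and $C\tau^3e^2$ on $D_{\rho-2\beta}$. Since $\|(V^*W)^{-1}\|_\rho\le2$, we get $\|b\|_{\rho-2\beta}\le C\tau^3e^2$.
\end{proof}

\section{Iteration, convergence and proof of Theorem~\ref{thm:main}}

\subsection{Convergence of the method}

Let $K_1=K_0$ and $\rho_1=\rho_0-2\delta$. For $n\ge1$ put
\[
\beta_n=2^{-n}\delta,\qquad\tau_n=\kappa\beta_n^{-\nu}=2^{n\nu}\tau_0,\qquad\rho_{n+1}=\rho_n-3\beta_n,
\]
so that $\rho_n\downarrow\rho_0-5\delta$. We define $K_{n+1}=K_n+\Delta_n$, where $\Delta_n$ is given by Lemma~\ref{lem:step} for $K_n,\rho_n,\beta_n$. Let $E_n$ be the error of $K_n$ and $e_n=\|E_n\|_{\rho_n}$. We claim that
\begin{equation}\label{induction}
K_n\text{ is $\sigma$-close on }D_{\rho_n},\qquad e_n\le2^{-4\nu(n-1)}\ep .
\end{equation}
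This is clear for $n=1$. Suppose that it holds up to $n$. For $k\le n$, Lemma~\ref{lem:step} and a Cauchy estimate give
\[
\|\Delta_k\|_{\rho_k-2\beta_k}\le C2^{-2\nu k}\tau_0^2\ep,\qquad\|D\Delta_k\|_{\rho_{k+1}}\le C2^{-k}\delta^{-1}\tau_0^2\ep .
\]
Summing, we get, with $C$ independent of $n$,
\begin{equation}\label{total}
\|K_{n+1}-K_0\|_{\rho_{n+1}}\le C\tau_0^2\ep,\qquad\|DK_{n+1}-DK_0\|_{\rho_{n+1}}\le C\delta^{-1}\tau_0^2\ep .
\end{equation}
By \eqref{small}, both bounds are less than $\sigma/2$, the first is less than $r/2$, and $\ep<r/2$. Taylor's formula now gives
\[
e_{n+1}\le\|L\Delta_n+E_n\|_{\rho_{n+1}}+C\|\Delta_n\|^2_{\rho_{n+1}}\le C\tau_n^4e_n^2\le C\tau_0^4\ep\,e_n\le2^{-4\nu}e_n,
\]
where the last step uses \eqref{small} again. This proves \eqref{induction} for $n+1$.

Hence $K_n-K_0$ converges in $\A_{\rho_0-5\delta}(X)$. The limit $K_\infty$ solves \eqref{inv} and satisfies the bounds \eqref{total}. This proves (a).

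\subsection{The splitting of the invariant torus}

We obtain the three bundles at once by a block diagonalization, as is customary for exponential dichotomies (see \cite{Cop78}). We work on $D_{\rho_\infty}$. Write $A=DF\circ K_\infty=\bar A+D$, so that $\|D\|_{\rho_\infty}\le\zeta:=C\tau_0^2\ep$. We look for $Y\in\A_{\rho_\infty}(\B)$, with $\Pi^jY\Pi^j=0$ for all $j$, such that
\begin{equation}\label{conj}
A(\Id+Y)=(\Id+Y_+)\big(\bar A+[D+DY]\big).
\end{equation}
This equation is equivalent to
\[
\bar AY-Y_+\bar A=Y_+[D+DY]+[D+DY]-(D+DY).
\]
The right-hand side is annihilated by $[\,\cdot\,]$. On the ball $\|Y\|_{\rho_\infty}\le1$, its size and its Lipschitz constant are at most $C\zeta$. By Lemma~\ref{lem:green}(iii) and the contraction principle, there is a solution with $\|Y\|_{\rho_\infty}\le C\zeta$.

The last factor in \eqref{conj} preserves the initial splitting. Therefore the projections
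\[
\Pi^j_\infty=(\Id+Y)\,\Pi^j\,(\Id+Y)^{-1}
\]
satisfy $A\Pi^j_\infty=(\Pi^j_\infty)_+A$. They lie within $C\zeta$ of the $\Pi^j$, and $\Pi^c_\infty$ has rank $2l$. By Remark~\ref{rem:rates}, \eqref{rates} holds for $A$ and $\Pi^j_\infty$ with rates $\mu_j+C\zeta$. This proves (b).

Near the initial values, $\cN$ and $S$ are Lipschitz functions of $DK$, $J(K)$, $DF\circ K$, $\Pi^c$ and their shifts. By \eqref{total} and (b), they change by at most $C\delta^{-1}\tau_0^2\ep$. This is small by \eqref{small}, so the inverses in Definition~\ref{def:nd} persist. This proves (c) and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Vanishing of the flux. Proof of Theorem~\ref{thm:family}}

Let $\phi(\lambda)=\Phi(F_\lambda,K_0)$. On $\T^l$ we have $\|DE_0\|\le C\ep/\delta$, which is small. Formula \eqref{var}, along the path $(K_0)_++tE_0$, gives $|\phi(\lambda_0)|\le C\ep$. So the closed ball $U$ with center $\lambda_0$ and radius $2|(\avg Q)^{-1}\phi(\lambda_0)|$ has radius at most $C\ep$. For $\lambda\in U$,
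\begin{equation}\label{lambda}
\|F_\lambda\circ K_0-(K_0)_+\|_{\rho_0}\le C\ep<r,\qquad\|DF_\lambda\circ K_0-A_0\|_{\rho_0}\le C\ep .
\end{equation}
Using \eqref{var} again, and then \eqref{lambda} and the bound on $\partial^2_\lambda F_\lambda$, we find on $U$
\[
D\phi(\lambda)=-\avg\big[D(F_\lambda\circ K_0)^\top J(F_\lambda\circ K_0)\,\partial_\lambda F_\lambda\circ K_0\big]=-\avg Q+O(\ep/\delta).
\]
Hence $\lambda\mapsto\lambda+(\avg Q)^{-1}\phi(\lambda)$ has Lipschitz constant at most $1/2$ on $U$, and maps $U$ into itself. Its fixed point $\lambda_\infty$ satisfies
\[
\Phi(F_{\lambda_\infty},K_0)=0,\qquad|\lambda_\infty-\lambda_0|\le C\ep .
\]
If $F_{\lambda_0}$ is exact, then $\phi(\lambda_0)=0$ and $U=\{\lambda_0\}$. This is (d).

By \eqref{lambda} and Remark~\ref{rem:rates}, replacing $F_{\lambda_0}$ by $F_{\lambda_\infty}$ changes $E_0$, $\eta$, the rates and $S$ by at most $C\ep$, with the same projections. So Theorem~\ref{thm:main} applies to $F_{\lambda_\infty}$ and $K_0$, and gives (a)--(c) except for the assertions on $Q$. These follow from \eqref{total}, since $Q$ is a Lipschitz function of $\lambda$, $K$ and $DK$.\qed

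\appendix

\section{Comparison with the original formulation}\label{app}

Nothing in this appendix is used in the proofs above.

\subsection{The hypotheses}

We have made explicit the bounds on $J$ and on the dependence on $\lambda$, which are tacit in \cite[Theorems 3.5 and 3.6]{FLS15}. We express approximate invariance of the splitting through the off-diagonal blocks of $A_0$, and we count $\|A_0^{-1}\|$ among the data, as is done in \cite[Proposition 4.2]{FLS15} and its proof.

The twist matrix $S'$ of \cite{FLS15} is our $S$ with $W$ replaced by $W'=(J^c)^{-1}P$. This is the map into the center space such that $x^\top J(K_0)W'=x^\top P$ for all $x$ in that space. The two twist conditions are equivalent. To see it, use Step 1 of Lemma~\ref{lem:border}, which does not involve the twist, with $K=K_0$ and $\sigma=\tau_0^2\ep$. In the basis $(\Pi^cV,W)$, the matrix of the symplectic form is
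$\approx\left(\begin{smallmatrix}0&\Id\\-\Id&*\end{smallmatrix}\right)$, so it has a bounded inverse. Thus $W'=\Pi^cVp+Wq$ with bounded matrices $p,q$, and taking for $x$ the columns of $\Pi^cV$ gives $q\approx\Id$. Then $W'\approx W+Vp$ and $S'\approx S+p-p_+$. So
\[
|\avg S'-\avg S|\le C\tau_0^2\ep .
\]

\subsection{The change of the non-degeneracy constants}

In \cite[Theorem 3.5]{FLS15}, the quantity $\big|\,\|\cN\|_{\rho_0}-\|\cN_\infty\|_{\rho_\infty}\big|$ and its analogues for $S$ and $Q$ are bounded by $C\kappa^2\delta^{-2\nu}\ep$. The two strips are different, so this fails in general even for $\ep=0$. In (c) we compare the matrices on the common strip. They involve $DK$, which costs a factor $\delta^{-1}$, exactly as in \cite[Lemma 5.3]{FLS15}. On the fixed strip $D_{\rho_0/2}$, a Cauchy estimate gives the power $\delta^{-2\nu}$, with $C$ depending also on $\rho_0$.

\subsection{The number of centers}

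Our constants depend on the number $R$ of centers. So do those in \cite[Lemma 4.13, Proposition 4.17]{FLS15}, although the theorems there do not list $R$. When each center carries a frequency, $R\le l$ and the distinction disappears. In general the dependence cannot be avoided.

For this example and the next, take an uncoupled map with an integrable twist map at the site $0$ and a hyperbolic fixed point at the other sites. Add canonical variables $(q,p)$ at each site, on which the map acts by a hyperbolic linear symplectic map $G$. Every invariant torus has $q=p=0$.

Let $N=1$ and $\Gamma(i)=a(1+|i|)^{-2}$ with $a$ small, and let the centers be $0,\dots,R-1$. Put $H_{ij}=\Gamma(i-j)$ and $G(q,p)=(q/2,\,2p-\frac32Hq)$. Then $G=\frac12\Id$ on $\{p=Hq\}$ and $G=2\,\Id$ on $\{q=0\}$, so the data other than $R$ are uniform in $R$. Translate an invariant torus by $z=(q,\frac32Hq)$, where $q$ is $\epsilon$ times the indicator function of the centers. The error is $(-q/2,0)$, of norm $\epsilon/(2a)$. On the other hand, the site $2R-1$ shows that $\|z\|\ge3R\epsilon/8$. So the constant in (a) must grow with $R$.

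\subsection{The norm in the hyperbolicity condition}

In \cite[Definition 3.2]{FLS15} the rates are written for localized vectors, which is our case $\B=\cL(X)$. The proof of \cite[Proposition 4.2]{FLS15} uses them as bounds in the algebra of decay operators, which is our case $\B=\cL_\Gamma$. Our theorems cover both readings. Under both, we obtain the torus and its invariant splitting. However, projections in $\cL_\Gamma$ can be concluded only under the second.

Indeed, let $N=2$, let $|i|$ be the maximum norm, let $\Gamma(i)=a(1+|i|)^{-3}e^{-2|i|}$, and take the single center $0$. Let $\Theta$ move each site one step around its square $|i|=\mathrm{const}$. This is an isometry of $X$ and belongs to $\cL_\Gamma$. Let $q$ and $p$ have two components per site, let $H$ exchange the two components, and put
\[
B=\tfrac12\,\mathrm{diag}(\Theta,\Id),\qquad G(q,p)=\big(Bq,\ B^{-\top}(p+\eta Hq)\big).
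\]
The splitting $\{p=0\}\oplus\{q=0\}$ is $O(\eta)$-invariant in $\cL_\Gamma$ and satisfies \eqref{rates} for vectors of $X$. The stable space of $G$ is the graph of $-\eta\sum_{n\ge0}(B^\top)^nHB^n$. This matrix has entries of size at least $\eta4^{-n}$ between sites at distance $n$. Since $4<e^2$, it is not in $\cL_\Gamma$ for any $\eta>0$.

\begin{thebibliography}{LGJV05}

\bibitem[AS23]{AS23} T. Alazard and C. Shao. KAM via standard fixed point theorems. arXiv:2312.13971.

\bibitem[BB15]{BB15} M. Berti and P. Bolle. A Nash--Moser approach to KAM theory. \emph{Fields Inst. Commun.} 75 (2015), 255--284.

\bibitem[CCL20]{CCL20} R. Calleja, A. Celletti and R. de la Llave. Existence of whiskered KAM tori of conformally symplectic systems. \emph{Nonlinearity} 33 (2020). arXiv:1901.07483.

\bibitem[Cop78]{Cop78} W. A. Coppel. \emph{Dichotomies in Stability Theory}. Lecture Notes in Math. 629, Springer, 1978.

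\bibitem[FHM24]{FHM24} \'A. Fern\'andez-Mora, \`A. Haro and J. M. Mondelo. On the convergence of flow map parameterization methods for whiskered tori in quasi-periodic Hamiltonian systems. arXiv:2411.11772.

\bibitem[FLM11]{FLM11} E. Fontich, R. de la Llave and P. Mart\'{\i}n. Dynamical systems on lattices with decaying interaction I: a functional analysis framework. \emph{J. Differential Equations} 250 (2011), 2838--2886.

\bibitem[FLS09]{FLS09} E. Fontich, R. de la Llave and Y. Sire. Construction of invariant whiskered tori by a parameterization method. Part I: Maps and flows in finite dimensions. \emph{J. Differential Equations} 246 (2009), 3136--3213.

\bibitem[FLS15]{FLS15} E. Fontich, R. de la Llave and Y. Sire. Construction of invariant whiskered tori by a parameterization method. Part II: Quasi-periodic and almost periodic breathers in coupled map lattices. \emph{J. Differential Equations} 259 (2015). arXiv:1406.1091.

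\bibitem[Gra74]{Gra74} S. M. Graff. On the conservation of hyperbolic invariant tori for Hamiltonian systems. \emph{J. Differential Equations} 15 (1974), 1--69.

\bibitem[HM21]{HM21} \`A. Haro and J. M. Mondelo. Flow map parameterization methods for invariant tori in Hamiltonian systems. arXiv:2101.07665.

\bibitem[JL00]{JL00} M. Jiang and R. de la Llave. Smooth dependence of thermodynamic limits of SRB-measures. \emph{Comm. Math. Phys.} 211 (2000), 303--333.

\bibitem[LGJV05]{LGJV05} R. de la Llave, A. Gonz\'alez, \`A. Jorba and J. Villanueva. KAM theory without action-angle variables. \emph{Nonlinearity} 18 (2005), 855--895.

\bibitem[LS19]{LS19} R. de la Llave and Y. Sire. An a posteriori KAM theorem for whiskered tori in Hamiltonian partial differential equations with applications to some ill-posed equations. \emph{Arch. Ration. Mech. Anal.} 231 (2019). arXiv:1602.03775.

\bibitem[R\"us75]{Rus75} H. R\"ussmann. On optimal estimates for the solutions of linear partial differential equations of first order with constant coefficients on the torus. \emph{Lecture Notes in Phys.} 38 (1975), 598--624.

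\bibitem[R\"us76]{Rus76} H. R\"ussmann. Note on sums containing small divisors. \emph{Comm. Pure Appl. Math.} 29 (1976), 755--758.

\bibitem[SZ07]{SZ07} J. Sj\"ostrand and M. Zworski. Elementary linear algebra for advanced spectral problems. \emph{Ann. Inst. Fourier} 57 (2007), 2095--2141.

\bibitem[Zeh76]{Zeh76} E. Zehnder. Generalized implicit function theorems with applications to some small divisor problems, I and II. \emph{Comm. Pure Appl. Math.} 28 (1975), 91--140, and 29 (1976), 49--111.

\end{thebibliography}

\end{document}
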